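# Euler class from a single quench in any number of dispersive bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Euler class can be seen as Hopf links in quench dynamics, but this signature has been tied to few-band models with flattened spectra. We remove both restrictions. Consider an isolated pair of real bands with Euler class $\xi$, any dispersion and any number of other bands. Two amplitudes, measured after one quench from a generic complex state of Chern number $C$, divide momentum-time space into regions of two colors. We prove that the colors carry conserved monopole charges $C+\xi$ and $C-\xi$, which for a trivial initial state are linking numbers under an explicit Hopf map. A random initial state yields $|\xi|$ from noisy data, in a time set by the inverse gap up to a logarithm. We also prove two obstructions. With four or more bands and a flattened spectrum, a real initial state fixes only the parity of $\xi$ and an upper bound on $|\xi|$. Moreover, no Hopf map built locally in momentum has a total invariant that depends on $\xi$.

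*Introduction.*— In crystals with $C_2\mathcal T$ or spinless $\mathcal{PT}$ symmetry the Bloch Hamiltonian can be made real. A pair of bands separated from the rest then carries an integer invariant, the Euler class $\xi$. It obstructs the annihilation of the nodes within the pair and underlies their non-Abelian braiding [1,2]. The invariant is defined for any total number of bands and does not depend on their dispersion, so one would like a measurement that is equally general.

Quenches are a natural candidate. They convert the Chern number of a two-band model into a linking number [3], as observed in optical lattices [4]. Ünal, Bouhon and Slager [5] found the counterpart for Euler class. In a flattened three-band model, a quench from a real state creates monopole–antimonopole pairs, which appear as opposite Hopf links on different patches of the Brillouin zone (BZ). These links were observed with a trapped ion [6]. They have been extended to odd $\xi$ in three-band lattices with non-periodic boundary conditions [7], where a four-band version of the map is also mentioned. A recent multiband quench scheme treats one-dimensional non-Abelian charges, using several initial states [8]. Beyond quenches, Euler class is accessible by interferometry along chosen momentum paths [9]. For any number of bands, Huang and Fang [10] showed that spectroscopy with two probe states detects the associated $\mathbf Z_2$ charge. Their access to the Wilson loop spectrum uses at least three probes.

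We here obtain the integer invariant, together with its Hopf links, from one quench, for any number of bands and without flattening. The same argument shows that two spectroscopic probes suffice for the integer. The geometric idea comes from singular optics, where points of circular polarization are sorted by handedness and separated by lines of linear polarization [11]. Fösel, Peano and Marquardt used this picture for Chern numbers [12], and related signed counts are known for Euler numbers in geometry [13,14]. In our setting the handedness is not observable. We show that the dynamics nevertheless determines it up to one global sign.

*Euler class and Chern numbers.*— Let $H(\mathbf k)$ be a smooth, periodic, real symmetric $N\times N$ matrix, with $N\ge3$. Let $P(\mathbf k)$ project onto two adjacent bands that touch no other band. They may be degenerate or have arbitrary nodes between them. We assume that the pair is orientable and choose local oriented orthonormal frames $u_1,u_2$ of its range, which need not be eigenstates. Then

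$$
\xi=\frac1{2\pi}\int_{BZ}d^2k\,\big(\partial_xu_1\cdot\partial_yu_2-\partial_yu_1\cdot\partial_xu_2\big).\tag{1}
$$

Reversing the orientation reverses $\xi$, so the physical invariant is $|\xi|$. The non-periodic lattices of Ref. [7] become periodic on a zone doubled in both directions, where $\xi$ is multiplied by four.

It is convenient to use the circular vector $u=(u_1+iu_2)/\sqrt2$, for which $P=uu^\dagger+\bar uu^\top$. A rotation of the frame only changes the phase of $u$, and its Berry connection is $-iu^\dagger du=u_1\cdot du_2$. Hence $u$ and $\bar u$ have Chern numbers $\xi$ and $-\xi$ [2].

*Quench dynamics.*— We start from a normalized Bloch state $\psi(\mathbf k)$ with Chern number $C$, for instance a constant vector, and let it evolve as $\Psi=e^{-iHt}\psi$, with $\hbar=1$. We record its overlaps with $\psi$ and with $\bar\psi$,

$$
G(\mathbf k,t)=\psi^\dagger\Psi,\qquad F(\mathbf k,t)=\psi^\top\Psi .\tag{2}
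$$

Both are finite sums of oscillations at the band energies. Keeping only the frequencies that belong to the pair gives

$$
\tau(\mathbf k)=\psi^\dagger P\psi,\qquad g(\mathbf k,t)=\psi^\top Pe^{-iHt}\psi .\tag{3}
$$

Here $\tau$ is the weight of the pair in $G$, and $g$ is its contribution to $F$. This step needs an energy window containing the pair, but never resolves its two bands. A gauge change of $\psi$ affects neither $|g|$ nor the winding of $g$ around its zeros.

Since $H$ is symmetric and commutes with $P$, we can split the evolution in two halves. With $\phi=e^{-iHt/2}\psi$ we have $\tau=\phi^\dagger P\phi$ and $g=\phi^\top P\phi$. In terms of $\alpha=u^\dagger\phi$ and $\beta=u^\top\phi$,

$$
\tau=|\alpha|^2+|\beta|^2,\qquad g=2\alpha\beta .\tag{4}
$$

The handedness $\chi=|\alpha|^2-|\beta|^2$ is therefore measured up to its sign,

$$
\chi^2=\tau^2-|g|^2.\tag{5}
$$

*Monopole–antimonopole pairs.*— We call the set $|g|=\tau$ in $(\mathbf k,t)$-space the *walls*. We call a quench *regular* if $\tau>0$ everywhere and the $(\mathbf k,t)$-gradient of $\chi$ is nonzero on the walls. The zeros of $g$ are the monopole cores, and their charge is the winding of $g$ in the $\mathbf k$-plane.

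**(I)** *For every $H$ and $\psi$, the quench from $W\psi$ is regular for almost every constant unitary $W$. In a regular quench, the regions between the walls can be given two colors that alternate across every wall, uniquely up to a global exchange. At every time, the total charges of the two colors are*

$$
q_+=C+\xi,\qquad q_-=C-\xi .\tag{6}
$$

*The data (2) thus determine $|\xi|=|q_+-q_-|/2$.*

Genericity is proved in Appendix A. In a regular quench the walls are smooth surfaces across which $\chi$ changes sign. The relative sign of $\chi$ at two points is then the parity of the number of walls crossed between them, so the coloring is $\operatorname{sgn}\chi$ up to a global sign.

Because $\tau>0$, the amplitudes $\alpha$ and $\beta$ never vanish together. The zeros of $g$ with $\chi>0$ are thus exactly the zeros of $\beta$, and they have the same windings. Those with $\chi<0$ are the zeros of $\alpha$. The total winding of an overlap $a^\dagger b$ is the Chern number of $b$ minus that of $a$ (Appendix A). The state $\phi$ has Chern number $C$ at all times. Applying this to $\beta=\bar u^\dagger\phi$ and $\alpha=u^\dagger\phi$ proves Eq. (6).

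When the two bands are split, walls and cores move, and cores can be created in pairs. Cores of different colors can never meet, since this would require the conserved weight $\tau$ to vanish. The monopole–antimonopole structure is therefore stable for arbitrary dispersion.

Equation (6) also covers a topological starting point. If $\psi$ is the circular vector of an initial pair with Euler class $\xi_0$, the charges are $\xi_0\pm\xi$. One color measures the change of the invariant and the other measures the sum.

*Hopf links.*— Let $C=0$, so that $\psi$ and $g$ have a global gauge. Choose any window $0\le t\le t_*$, and put $\theta=\pi t/t_*$ and $x=1-|g|^2/\tau^2$. From the measured quantities we form the unit spinor

$$
\zeta(\mathbf k,t)=\begin{pmatrix}\cos\theta-i(2x-1)\sin\theta\\[2pt] 2\sqrt x\,\sin\theta\;\bar g/\tau\end{pmatrix}\tag{7}
$$

and its Bloch vector $\hat{\mathbf p}=\zeta^\dagger\boldsymbol\sigma\zeta$. This vector points to the north pole on the walls and at both ends of the window. It thus defines a map from a three-torus to $S^2$, and the inverse image of any other regular value consists of closed curves of definite color.

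**(II)** *In a regular quench with $C=0$, the inverse images of any two regular values of $\hat{\mathbf p}$ other than the north pole have linking number $+\xi$ within one color and $-\xi$ within the other.*

The proof is given in Appendix B.

*Model examples.*— We first recover the setting of Ref. [5], where $H=2\mathbf n\mathbf n^\top-1$ and $N=3$. For $\psi=(0,1,i)^\top/\sqrt2$,

$$
\tau=\tfrac12(1+n_1^2),\qquad g=-\tfrac12(n_2+in_3)^2e^{it},\qquad \chi=n_1 .\tag{8}
$$

The walls $n_1=0$ are the patch boundaries of Ref. [5]. The cores lie at the monopoles found there, each now counted twice.

For odd $\xi$ and dispersive bands, take the real four-band model

$$
H=d_1\,\sigma_x\otimes1+d_2\,\sigma_y\otimes\sigma_y+d_3\,\sigma_z\otimes1,\tag{9}
$$

with $\mathbf d=(\sin k_x,\sin k_y,m-\cos k_x-\cos k_y)$ and $0<m<2$. For the lower pair and $\psi=(1,i)^\top\otimes(1,0)^\top/\sqrt2$,

$$
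\tau=\tfrac12,\qquad g=-\tfrac12(\hat d_3+i\hat d_1)e^{i|\mathbf d|t},\qquad |\chi|=\tfrac12|\hat d_2| .
$$

The walls $k_y=0,\pi$ cut the BZ into two annuli. Each contains one core, at $k_x=0$ and $\cos k_y=m-1$, with charge $-\operatorname{sgn}\sin k_y$. Hence $|\xi|=1$.

*Limits of quench protocols.*— Our construction uses a complex initial state and a coloring that relates different momenta. Neither can be dropped from a protocol meant for all Hamiltonians. The following statements are proved in Appendix D.

**(III)** *Let $N\ge4$ and $H=E_0P+E_1(1-P)$, with given functions $E_0(\mathbf k)\neq E_1(\mathbf k)$. Let the initial state $e(\mathbf k)$ be real and periodic, and let $Pe$ have $n_0$ zeros, all nondegenerate. The Hamiltonians of this form that generate exactly the same $\Psi(\mathbf k,t)$, for all $\mathbf k$ and $t$, have precisely the Euler numbers $n_0,n_0-2,\dots,-n_0$.*

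Even complete tomography of a quench from a real state therefore cannot carry the flattened protocol of Ref. [5] to general models with more than three bands. For example, in model (9) the state $(1,0)^\top\otimes(1,0)^\top$ has $Pe=0$ at $(\pi,0)$, $(0,\pi)$ and $(\pi,\pi)$. Its entire evolution is reproduced by a Hamiltonian with $|\xi|=3$.

**(IV)** *Let $\zeta(\mathbf k,t;P)\in S^3$ be any continuous rule, periodic in $\mathbf k$ and $t$, that assigns a spinor to each real rank-two projector $P$. The total Hopf invariant of $\zeta(\mathbf k,t;P(\mathbf k))$ is the same for all families $P(\mathbf k)$.*

The cancellation between links and anti-links in Ref. [5] and in (II) is thus unavoidable.

*Measurement protocols.*— When the orbitals are internal states, $G$ and $F$ can be read out by Ramsey interference with an uncoupled reference level, resolved in momentum by time of flight. Finite hold times and imperfect data are covered by the following guarantee, proved in Appendix C.

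Suppose that at each $\mathbf k$ the pair lies in a known energy interval, at distance at least $\Delta$ from all other bands. Let $\Lambda_0\ge1$ be a known bound on the first two $\mathbf k$-derivatives of $P$ and $H/\Delta$.

**(V)** *Draw one $\mathbf k$-independent initial state uniformly at random. For every such $H$ and every $0<\delta<1$, with probability at least $1-\delta$, the value $|\xi|$ is recovered exactly from $G$ and $F$ on $0\le t\le2T$, where*

$$
T=O\!\left(\Delta^{-1}\ln\frac{N\Lambda_0}{\delta}\right).\tag{10}
$$

*The number of momenta and the inverse of the tolerated error in $G$ and $F$ are polynomial in $N\Lambda_0/\delta$. The latter has one further factor that is logarithmic in the width of the interval.*

No lower bound on the splitting within the pair is needed. A momentum-conserving perturbation $V$ changes the amplitudes by at most $2T\|V\|$. Weak symmetry breaking is therefore included in the error. The polynomial bounds are worst-case guarantees and are far from optimized.

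The phase reference can be avoided at the price of three preparations. For orthonormal real states $e_1,e_2$, put $M_{ab}=e_a^\top Pe_b$. The choice $\psi=(e_1+ie_2)/\sqrt2$ gives, at $t=0$,

$$
\tau=\tfrac12\operatorname{tr}M,\qquad g=\tfrac12(M_{11}-M_{22})+iM_{12},\qquad \chi^2=\det M.\tag{11}
$$

The matrix $M$ follows from the populations of the pair, obtained by band mapping after quenches from $e_1$, $e_2$ and $(e_1+e_2)/\sqrt2$. It is also the two-probe form factor of Ref. [10]. For almost every $e_1,e_2$, coloring the regions between the curves $\det M=0$ gives $|\xi|$ through Eq. (6). This raises the two-probe result of Ref. [10] from a parity to the full integer.

*Conclusions.*— The monopole–antimonopole pairs and Hopf links of Euler dynamics require neither three bands nor a flat spectrum. They follow from two conserved charges $C\pm\xi$, which are visible in two amplitudes of a single generic quench. The result holds for any isolated orientable pair, including the degenerate pairs for which a real initial state provably fails. It remains open to find the optimal noise tolerance, and to treat pairs that touch other bands, where only a patch Euler class is defined.

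## References

[1] J. Ahn, S. Park, and B.-J. Yang, Phys. Rev. X **9**, 021013 (2019).

[2] A. Bouhon, Q. Wu, R.-J. Slager, H. Weng, O. V. Yazyev, and T. Bzdušek, Nat. Phys. **16**, 1137 (2020).

[3] C. Wang, P. Zhang, X. Chen, J. Yu, and H. Zhai, Phys. Rev. Lett. **118**, 185701 (2017).

[4] M. Tarnowski *et al.*, Nat. Commun. **10**, 1728 (2019).

[5] F. N. Ünal, A. Bouhon, and R.-J. Slager, Phys. Rev. Lett. **125**, 053601 (2020), arXiv:2005.03033.

[6] W.-D. Zhao *et al.*, arXiv:2201.09234.

[7] O. A. Alsaiari, A. Bouhon, R.-J. Slager, and F. N. Ünal, arXiv:2507.22874.

[8] Z. Zhang, T. Li, and W. Yi, arXiv:2611.07456.

[9] O. Breach, R.-J. Slager, and F. N. Ünal, arXiv:2401.01928.

[10] S. Huang and C. Fang, arXiv:2601.10677.

[11] J. F. Nye, Proc. R. Soc. Lond. A **389**, 279 (1983).

[12] T. Fösel, V. Peano, and F. Marquardt, arXiv:1703.08191.

[13] T. Banchoff and F. Farris, Pacific J. Math. **161**, 1 (1993).

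[14] K. Saji, M. Umehara, and K. Yamada, arXiv:1202.3854.

[15] V. Guillemin and A. Pollack, *Differential Topology* (Prentice-Hall, 1974).

[16] R. Bott and L. W. Tu, *Differential Forms in Algebraic Topology* (Springer, 1982).

[17] J. A. Wolf, *Spaces of Constant Curvature* (McGraw-Hill, 1967).

## Appendix A: Vortex counting and regular quenches

*Winding of an overlap.*— Let $a,b$ be Bloch states with connections $A_a=-ia^\dagger da$ and $A_b=-ib^\dagger db$, and Chern numbers $C_a,C_b$. Away from the zeros of $a^\dagger b$, the form $d\arg(a^\dagger b)-A_b+A_a$ is gauge invariant. Apply Stokes' theorem to the BZ with small discs around the zeros removed, and shrink the discs. This shows that the windings sum to $C_b-C_a$.

Zeros that are not isolated are counted after a small perturbation. For $g$, this does not affect the assignment of colors, because $g=0$ implies $|\chi|=\tau>0$.

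*Genericity.*— We use parametric transversality [15]: if $0$ is a regular value of a smooth map $f(y,W)$, it is a regular value of $f(\cdot,W)$ for almost every $W$. At fixed $(\mathbf k,t)$, variations of $W$ generate all infinitesimal unitary transformations of $\phi=e^{-iHt/2}W\psi$.

Where $\tau=0$, the state $\phi$ is orthogonal to $u$ and $\bar u$, so these variations move $(\alpha,\beta)$ in all four real directions. Take $t=0$, which suffices because $\tau$ is conserved. For almost every $W$, zero is then a regular value of a map from two to four dimensions, and so is not attained. Thus $\tau>0$.

Where $\chi=0$ and $\tau>0$, we have $|\alpha|=|\beta|\ne0$. A suitable unitary rotation in the span of $u,\bar u$ changes $\chi$ to first order. Hence zero is a regular value of $\chi(\mathbf k,t)$ for almost every $W$. This completes the proof of (I).

*Two real probes.*— In the setting of Eq. (11), $\chi=\det Y$ and $2\tau=\operatorname{tr}Y^\top Y$, where $Y_{ia}=u_i\cdot e_a$. At each $\mathbf k$, the map $(e_1,e_2)\mapsto Y$ from arbitrary pairs of real vectors is linear and onto. Also, $\det Y$ has nonzero gradient in $Y$ whenever $Y\neq0$.

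By the same theorem, for almost every pair, $Y(\mathbf k)$ never vanishes and $\det Y$ has only simple zeros in $\mathbf k$. Both properties survive orthonormalization of the pair. The derivation of Eq. (6) then applies on the slice $t=0$.

## Appendix B: Hopf invariant of the two colors

The spinor (7) is normalized because $|g|^2/\tau^2=1-x$ and $(2x-1)^2+4x(1-x)=1$. Define

$$
\zeta_\pm=(z_1,z_2)=\begin{cases}e^{-i\theta}\zeta&\text{where }\pm\chi>0,\\ (1,0)&\text{elsewhere.}\end{cases}
$$

On the walls, and at $\theta=0,\pi$, we have $e^{-i\theta}\zeta=(1,0)$. So $\zeta_\pm$ is a continuous map $T^3\to S^3$, smooth away from the inverse image of $(1,0)$. Its Bloch vector equals $\hat{\mathbf p}$ on the color $\pm$.

*Degree.*— We count inverse images of $(-1,0)$. The condition $z_2=0$ requires $\sin\theta=0$, $x=0$ or $g=0$. The first two cases give $(1,0)$. In the third, $z_1=e^{-2i\theta}$. The inverse images are therefore the cores of that color at $\theta=\pi/2$.

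Near these points $\operatorname{Im}z_1=-x\sin2\theta$ is a positive multiple of $\theta-\pi/2$, and $z_2$ is a positive multiple of $e^{-i\theta}\bar g$. In the chart $(\operatorname{Im}z_1,\operatorname{Re}z_2,\operatorname{Im}z_2)$, the local degree is minus the winding of $g$. At $(-1,0)$ this chart is negatively oriented relative to the boundary orientation of $S^3\subset\mathbf C^2$. Hence $\deg\zeta_\pm=q_\pm=\pm\xi$.

*Linking.*— Let $f_1,f_2\subset S^3$ be the Hopf fibers over the two regular values. They link once and avoid $(1,0)$. Choose a surface $D$ bounded by $f_1$ that avoids $(1,0)$ and is in general position.

The inverse image $\zeta_\pm^{-1}(D)$ is a compact surface bounded by $\zeta_\pm^{-1}(f_1)$. Each intersection of $D$ with $f_2$ has inverse images whose signs sum to $\deg\zeta_\pm$. The linking number of the two inverse images is thus $\deg\zeta_\pm$, which proves (II).

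## Appendix C: Finite time and finite precision

*Isolating the pair.*— At a given $\mathbf k$, let the known interval be $[E_c-b,E_c+b]$. Put $B=b+\Delta/2$ and assume $\Delta T\ge2$. We use the standard Gaussian-smoothed window

$$
w(s)=e^{iE_cs}\,\frac{\sin Bs}{\pi s}\,e^{-\Delta s^2/4T}.
$$

Its transform $\int_{-\infty}^\infty w(s)e^{-iEs}ds$ is the probability that $|E-E_c+Z|\le B$, where $Z$ is a centered Gaussian of variance $\Delta/2T$. It differs from $1$ on the pair, and from $0$ on the other bands, by at most

$$
\Pr(|Z|\ge\Delta/2)\le e^{-\Delta T/4}.
$$

Truncating the integral to $|s|\le T$ adds at most $(4/\pi\Delta T)\,e^{-\Delta T/4}$. Consequently,

$$
\Big\|\int_{-T}^Tw(s)e^{-iHs}ds-P\Big\|\le2e^{-\Delta T/4},\qquad \int_{-T}^T|w|\,ds\le1+\ln BT .
$$

Suppose that $G$ and $F$ are measured with errors at most $\nu$. Using $G(-s)=\overline{G(s)}$, form

$$
\tilde\tau=\int_{-T}^Tw(s)G(s)\,ds,\qquad \tilde g=\int_{-T}^Tw(s)F(T+s)\,ds .
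$$

These involve only times in $[0,2T]$. They approximate $\tau$ and $g(\mathbf k,T)$ to within

$$
\epsilon=2e^{-\Delta T/4}+\nu\,(1+\ln B_{\max}T).\tag{C1}
$$

For $\epsilon\le1$, the estimate $r=\max(\tilde\tau^2-|\tilde g|^2,0)^{1/2}$ is then within $\sqrt{6\epsilon}$ of $|\chi|$.

*Smoothness and parameters.*— From now on $t=T$ and $BZ=[0,2\pi)^2$. Write $\chi=\psi^\dagger K\psi$, where

$$
K=e^{iHT/2}Je^{-iHT/2},\qquad J=uu^\dagger-\bar uu^\top .
$$

Let $\Lambda\ge1$ bound the first directional derivatives of $P$, $Pe^{-iHT}$ and $K$, and the second derivatives of $K$. The identity $\partial J=(\partial P)J+J\,\partial P$ and Duhamel's formula allow $\Lambda=O(\Lambda_0^2(1+\Delta T)^2)$. Set

$$
\kappa=\frac{\delta}{400N^2\Lambda^2},\qquad L=\Big\lceil\frac{26\Lambda}{\kappa}\Big\rceil,\qquad \eta=\frac{\delta}{60LN\Lambda},
$$

and lay an $L\times L$ square grid on the BZ. We need three conditions:

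(a) $\tau\ge\kappa$ everywhere.

(b) No point of a grid line has both $|\chi|\le\eta^2$ and $|\chi'|\le\eta$, where the derivative is taken along the line.

(c) $|\chi|>\eta^2$ at every grid vertex.

*Probability of the conditions.*— At each $\mathbf k$ the state $\phi$ is uniformly distributed. The pair $(|\alpha|^2,|\beta|^2)$ therefore has density $(N-1)(N-2)(1-\tau)^{N-3}$. Integration gives

$$
\Pr(\tau\le y)\le\tfrac12N^2y^2,\qquad \Pr(|\chi|\le y)\le Ny .
$$

The function $\sqrt\tau=|P\psi|$ has Lipschitz constant $\Lambda$. If (a) fails, then $\tau<4\kappa$ on a disc of area $\pi\kappa/\Lambda^2$. The expected area of $\{\tau<4\kappa\}$ is at most $32\pi^2N^2\kappa^2$. By Markov's inequality, (a) fails with probability at most $32\pi N^2\Lambda^2\kappa<\delta/3$.

If (b) fails, Taylor's theorem gives $|\chi|\le3\Lambda\eta^2$ on a segment of length $2\eta$. The grid lines have total length $4\pi L$, so the expected length of this set is at most $12\pi LN\Lambda\eta^2$. Thus (b) fails with probability at most $6\pi LN\Lambda\eta<\delta/3$.

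Finally, (c) fails with probability at most $L^2N\eta^2<\delta/3$.

*Recovering the colors.*— Assume (a)–(c) and $\epsilon\le\eta^4/400$, so that $r$ is within $\eta^2/8$ of $|\chi|$. Sample each grid line, including its vertices, with spacing at most $\eta^2/8\Lambda$. Call a sample *low* if $r<\eta^2/4$ and *high* if $r>3\eta^2/4$. Discard all other samples.

By (b) and (c), each component of $\{|\chi|\le\eta^2\}$ on a line is an interval on which $\chi$ passes monotonically through one zero. The following facts then hold:

- The sample nearest to each zero is low.
- Every low sample lies in the subinterval $|\chi|<\eta^2/2$ around a zero, and this subinterval contains no high sample.
- There is a high sample between consecutive zeros, and every vertex is high.

Maximal runs of low samples therefore correspond one-to-one to sign changes of $\chi$. Counting them along the grid fixes $\operatorname{sgn}\chi$ at all vertices, up to a global sign.

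*Recovering the integer.*— The field $\mathbf s=(\operatorname{Re}g,\operatorname{Im}g,\chi)$ has length $\tau\ge\kappa$. Counting inverse images of the north pole shows that $\mathbf s/\tau$ has skyrmion number $q_+=\xi$.

Up to the global sign of $\chi$, we know $\mathbf s$ at the vertices with error at most $\epsilon+\eta^2/8<\kappa/2$. Interpolate linearly on the two triangles of each plaquette. This adds an error of at most $4\pi\Lambda/L<\kappa/2$. The interpolated field is therefore homotopic to $\mathbf s$, or to its mirror image, through nonvanishing fields. Its skyrmion number is $\pm\xi$.

The required accuracy $\eta^4/400$ is at least a constant times $\delta^8N^{-12}\Lambda^{-16}$, and $\Lambda$ grows only polynomially with $T$. The first term of Eq. (C1) is below half this accuracy for $T$ as in Eq. (10). The second term is below half of it for $\nu\le\eta^4/[800(1+\ln B_{\max}T)]$. The number of sampled momenta is $O(L\Lambda/\eta^2)$. This proves (V).

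## Appendix D: Obstructions

*Real initial states.*— Put $v=Pe$. The evolution is

$$
\Psi=e^{-iE_0t}v+e^{-iE_1t}(e-v),
$$

so two projectors give the same dynamics exactly when they give the same $v$. The Euler number of an oriented plane bundle is the sum of the indices of any section with isolated zeros [16]. Each zero of $v$ has index $\pm1$. Only the values listed in (III) can therefore occur.

It remains to reverse one chosen index without changing $v$ or the other indices. Take a small disc around the chosen zero. There the pair and $e$ span three dimensions. Since $N\geq4$, we can choose a smooth unit vector $c$ orthogonal to both.

On the punctured disc let $\hat v=v/|v|$, and let $v_\perp$ complete it to an oriented frame of the pair. Note that $v_\perp\cdot e=v_\perp\cdot v=0$. Choose a smooth angle $\vartheta$ equal to $0$ near the rim and $\pi$ near the center, and set

$$
v_\perp'=\cos\vartheta\,v_\perp+\sin\vartheta\,c,\qquad P'=\hat v\hat v^\top+v_\perp'v_\perp'^\top .
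$$

Then $P'=P$ near the rim and near the center, so $P'$ extends to a smooth projector on the BZ. Since $v'_\perp\cdot e=0$ and $\hat v\cdot e=|v|$, we have $P'e=v$.

The frame $(\hat v,v'_\perp)$ orients the new pair. It agrees with the old orientation at the rim and is opposite to it near the center. The chosen index is thus reversed. Repeating this on disjoint discs realizes every pattern of signs, which proves (III).

*Momentum-local Hopf maps.*— Real rank-two projectors form the compact symmetric space $\mathrm{Gr}=SO(N)/S(O(2)\times O(N-2))$. By Cartan's theorem [17], its real cohomology consists of the alternating forms on the tangent space $\mathbf R^2\otimes\mathbf R^{N-2}$ that are invariant under the isotropy group.

The element $-1\in SO(2)$ excludes forms of odd degree. In degree two, the forms invariant under $SO(2)\times SO(N-2)$ are spanned by the area form of one two-dimensional factor times the metric of the other factor. These change sign when both factors are reflected. Hence $H^j(\mathrm{Gr};\mathbf R)=0$ for $j=1,2,3$.

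The rule in (IV) is a continuous map $T^3\times\mathrm{Gr}\to S^3$. By the Künneth formula, the pullback of the volume class of $S^3$ comes entirely from $T^3$. Its integral over the graph of $P(\mathbf k)$ is therefore independent of $P(\mathbf k)$. This integral is the degree of $\zeta(\mathbf k,t;P(\mathbf k))$, which is its total Hopf invariant. This proves (IV).
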